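\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\allowdisplaybreaks

\title{\bf Settling Strategyproof Least-Squares Facility Location on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized strategyproof mechanisms that place one facility on a tree, given the positions reported by a set of agents. For the sum of squared distances, Feldman and Wilf (EC 2013) showed that the best approximation ratio lies between $1.5$ and $1.83$, and asked for its exact value. We prove that it is $3/2$ on every tree. Our mechanism projects the agents onto a central path, discards a third of them at each end, and then tosses a fair coin between a random remaining projection and the average of these projections. Truncated averages also lead to new bounds for the $L_p$ norm of the distances on the line. For every $1<p<2$ we show that the best ratio is exactly $(1+2^{1-1/p})/2$, a guarantee previously known only for two agents. For larger $p$ we obtain a ratio below $1.81$, whereas the previous bounds tend to $2$ as $p$ grows.
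\end{abstract}

\section{Introduction}

When a collective decision is based on what the participants report, they may lie to pull the outcome their way. \emph{Approximate mechanism design without money} \citep{PT13} asks how much efficiency has to be given up to remove this incentive. Its standard example is \emph{facility location}: each agent has a private position in a network and wants a public facility to be close to it, and a mechanism is \emph{strategyproof} if no false report reduces her expected distance from the facility.

On lines and trees the two classical objectives are well understood. A median minimizes the total distance and is strategyproof \citep{Moulin80,SV02}. For the maximum distance, the best randomized approximation ratio is $3/2$ on the line \citep{PT13}, but $2-o(1)$ on trees \citep{AFPT10}, where randomization is thus essentially useless.

Between these two lies the sum of squared distances, which balances efficiency against fairness and has an axiomatic justification on trees \citep{Holzman90}. \citet{FW13} proved that its best deterministic ratio is $2$, and that its best randomized ratio on the line is $3/2$. For trees they obtained a ratio of $1.83$. This left open whether branching makes the problem harder, as it does for the maximum distance, and they posed closing the gap as an open problem. Our main result closes it: a ratio of $3/2$ is achievable on every tree.

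\citet{FW13} also asked about general $L_p$ norms. On the line, \citet{FSY17} showed that the median has the best deterministic ratio, $2^{1-1/p}$, and that randomization reduces this to $(1+2^{1-1/p})/2$ when there are two agents. For arbitrarily many agents this value was known to be attainable only for $p\in\{1,2,\infty\}$, and the recent bounds of \citet{CLW26} exceed it for all other $p$. We attain it for all $1<p<2$.

Both results build on an idea from a different problem. In \emph{distributed} facility location with non-strategic agents, \citet{FKVZ23} obtained the optimal distortion by representing each district by a \emph{truncated average}, the average of its middle half, instead of its median. A truncated average is manipulable, but it can be made strategyproof by mixing it with a lottery over the points being averaged. The amount of truncation then becomes a parameter that we tune to the network and to the objective.

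\subsection{Setting and results}
There are $n$ agents on a tree, and a randomized mechanism maps their reports to a point of the tree. We evaluate it by the expected value of one of the following objectives:
\begin{itemize}
\item The sum of the $p$-th powers of the distances (\emph{Sum-of-Powers cost}, or \emph{Sum-of-Squares} when $p=2$).
\item The $L_p$ norm of the vector of distances (\emph{$L_p$ cost}).
\end{itemize}
Table~\ref{tab:results} compares our bounds to the previous ones.

For Sum-of-Squares on trees, we truncate a third of the agents on each side. This is just enough to confine the remaining lottery to a path, and it is also the most that a ratio of $3/2$ permits. On the line, for $1<p\le2$, we truncate a fraction $9/(2^{p+3}+2)$ on each side. The resulting mechanism is optimal for both objectives at once, with ratio $(1+2^{1-1/p})/2$ for the $L_p$ cost and $(1+2^{p-1})/2$ for Sum-of-Powers. These upper bounds hold for every $n$, and are matched for every even $n$.

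For $2<p<\infty$ we do not determine the best ratio. We do show that truncation keeps the ratio for the $L_p$ cost below $1.81$, which improves the best known bound for all $p\ge11$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & Previous upper bound & This paper\\\hline
Sum-of-Squares, trees & $1.83$ & $3/2$, tight (Section~\ref{sec:trees})\\
$L_p$, line, $1<p<2$ & $\min\{2^{1-1/p},\,2^{2/p-2}+2^{1/p-1}\}$ & $(1+2^{1-1/p})/2$, tight (Section~\ref{sec:small})\\
$L_p$, line, $11\le p<\infty$ & $2^{-1/p}+2^{-2/p}$ & at most $(5+\sqrt5)/4$ (Section~\ref{sec:large})\\\hline
\end{tabular}
\caption{Approximation ratios of randomized strategyproof mechanisms for arbitrarily many agents. The bound $1.83$ is from \citet{FW13}, the bound $2^{1-1/p}$ is from \citet{FSY17}, and the other previous bounds are from \citet{CLW26}.}
\label{tab:results}
\end{table}

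\subsection{Related work}
The closest work is that of \citet{FW13}, from which we borrow two ingredients. The first is to mix a lottery equally with its own average. This appears in the Left-Right-Middle mechanism of \citet{PT13}, and Feldman and Wilf developed it into their \emph{parameterized boomerang} mechanisms; Lemma~\ref{lem:sp} is a variant of their strategyproofness theorem. The second is the use of a central path of the tree. Their mechanism moves every agent to such a path and keeps all of them in the lottery, whereas ours discards two thirds of them, in the manner of \citet{FKVZ23}. A lottery over the central half of a distribution on a tree was used by \citet{BFT16} to approximate the total distance in a model with strategic mediators.

For the $L_p$ cost with integer $p>2$, \citet{FSY17} showed that fixed mixtures of dictatorships, order statistics and the optimal location cannot beat the median. \citet{CLW26} analyzed, for all $p$ and in every Euclidean dimension, the untruncated mixture of the average and a random dictator \citep{FW13,TYZ20}. They and \citet{Hastings26} also studied the coordinate-wise median under these objectives. The survey of \citet{CFLLW21} covers many other variants of facility location.

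\section{Preliminaries}
An instance is a tuple $I=(T,N,\bx)$, where
\begin{itemize}
\item $T$ is a tree with finitely many edges, and at least one. Edges are segments of positive length or infinite rays, so the real line is a special case. Every point of an edge is a possible location, and $\delta(y,z)$ is the length of the path from $y$ to $z$.
\item $N$ is a set of $n$ agents.
\item $\bx=(x_i)_{i\in N}$ lists their positions in $T$.
\end{itemize}
We write $X$ for the position of a uniformly random agent, and call $\mu(B)=\Pr[X\in B]$ the \emph{mass} of $B\subseteq T$. When we divide the agents into groups, the mass of one agent may be split. The \emph{projection} of a point onto a path is the nearest point of the path. Removing an interior point $z$ of an edge leaves two components, the \emph{sides} of $z$. We identify a path with an interval of real numbers whenever convenient, and write $a_+=\max\{a,0\}$.

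\subsection{Social objectives and strategyproofness}
For $p\ge1$, the Sum-of-Powers cost of a location $z$, normalized by $n$, is
$$\cost(z)=\E\,\delta(X,z)^p,$$
and its $L_p$ cost is $\cost(z)^{1/p}$. The exponent will be clear from context. A mechanism $M$ maps each instance to a random location $M(I)\in T$. It is \emph{strategyproof} if $\E\,\delta(x_i,M(I))\le\E\,\delta(x_i,M(J))$ whenever $x_i$ is the position of agent $i$ in $I$, and $J$ is obtained from $I$ by changing only that position.

\subsection{Approximation ratio of mechanisms}
The \emph{approximation ratio} of $M$ for an objective is the smallest $\rho$ such that, on every instance, the expected objective value of $M(I)$ is at most $\rho$ times the minimum objective value over $T$. For the $L_p$ cost, as in \citet{FSY17}, the expectation is taken after the $p$-th root. The minimum is zero only if all agents coincide. Our mechanisms then return the common position, so we may ignore this case.

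\subsection{Useful observations}
We will twice simplify a random variable as follows. Let $Y\in[u,v]$ and $t\in[u,v]$. The \emph{rounding} $\widehat Y$ of $Y$ to $\{u,t,v\}$ moves $Y$ to a random endpoint of whichever of $[u,t]$ and $[t,v]$ contains it, so that $\E[\widehat Y\mid Y]=Y$. By Jensen's inequality,
\begin{equation}\label{eq:round}
\E f(Y)\le\E f(\widehat Y)\quad\text{if $f$ is convex on each of $[u,t]$ and $[t,v]$,}
\end{equation}
with equality for $f(y)=y$ and $f(y)=|y-t|$.

All of our mechanisms have the same form. They compute a finitely supported random location $Y$ on some path, and its average $m=\E Y$ along that path. They then return $Y$ or $m$, with probability $1/2$ each. We call such a mechanism \emph{balanced}.

\begin{lemma}\label{lem:sp}
A balanced mechanism is strategyproof if there is a nondecreasing function $\varphi$ with the following property: in every instance, for all but finitely many $z\in T$, both sides $B$ of $z$ satisfy $\Pr[Y\in B]=\varphi(\mu(B))$.
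\end{lemma}

\begin{proof}
Suppose that a false report by agent $i$ changes $(Y,m)$ to $(Y',m')$. Let $B_z$ be the side of $z$ that does not contain $x_i$. The report cannot decrease the mass of $B_z$, so $\Delta(z):=\Pr[Y'\in B_z]-\Pr[Y\in B_z]\ge0$ for almost all $z$. For a $1$-Lipschitz function $f$ on $T$, let $f'$ be its derivative in the direction away from $x_i$. Since $f(y)=f(x_i)+\int_T f'(z)\mathbf 1[y\in B_z]\,dz$, we have
\begin{equation}\label{eq:lip}
\E f(Y')-\E f(Y)=\int_T f'(z)\Delta(z)\,dz\le\int_T\Delta(z)\,dz=\E\,\delta(x_i,Y')-\E\,\delta(x_i,Y).
\end{equation}
We claim that the right-hand side is at least $\delta(m,m')$. This is clear if $m=m'$. Otherwise, let $\bar y$ be the projection of $y$ onto the path from $m$ to $m'$, and consider the $1$-Lipschitz function
$$f(y)=\begin{cases}-\delta(m,y)&\text{if }\bar y=m,\\ \delta(m,y)&\text{if }\bar y=m',\\ \delta(m,\bar y)&\text{otherwise.}\end{cases}$$
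The point $m$ cuts the path that supports $Y$ into two parts, which contribute equally to $\E\,\delta(m,Y)$. On at least one of them $f=-\delta(m,\cdot)$, and on the other $f\le\delta(m,\cdot)$. Hence $\E f(Y)\le0$. Symmetrically, $\E f(Y')\ge\delta(m,m')$, and the claim follows from \eqref{eq:lip}. So the agent loses at least $\delta(m,m')$ on the lottery, and by the triangle inequality she gains at most $\delta(m,m')$ on the average.
\end{proof}

Next is the lower bound that our mechanisms will match. On the line, it was shown by \citet{FW13} for Sum-of-Squares, and by \citet{FSY17} for the $L_p$ cost and shift- and scale-invariant mechanisms. We include a proof, in the spirit of the former, that covers all the cases we need.

\begin{lemma}\label{lem:lower}
For every tree, every even $n$ and every $p\ge1$, any strategyproof mechanism has ratio at least $(1+2^{p-1})/2$ for Sum-of-Powers, and at least $(1+2^{1-1/p})/2$ for the $L_p$ cost.
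\end{lemma}

\begin{proof}
Fix integers $H>k\ge1$, and choose the unit of length so that $[0,H+2k]$ lies inside an edge. Every point of $T$ has the same distances to the points of this interval as some real number, so we may treat the output as real. Let $F_{u,v}$ be the output when the first half of the agents report $u$ and the second half report $v$. For $u<z<v$, letting agents at $z$ deviate one at a time gives
\begin{equation}\label{eq:group}
\E|F_{u,v}-z|\ge\max\{\E|F_{u,z}-z|,\ \E|F_{z,v}-z|\}.
\end{equation}

Let $C(y)$ be the objective value of $y$ divided by the optimum, when the two halves are at $0$ and $2k$. It is a fixed convex function of $y/k$, symmetric about $y=k$. Let $\widehat C$ interpolate $C$ linearly at $0,1,\dots,2k$, with its first and last pieces extended to infinity. By uniform continuity inside $[0,2k]$ and convexity outside, $C\ge\widehat C-\varepsilon_k$ on $\mathbb R$, where $\varepsilon_k\to0$ as $k\to\infty$. By convexity and symmetry, there are $w\in\mathbb R$ and $w_j\ge0$ with
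$$\widehat C(y)=w+\sum_{j=k}^{2k-1}w_j\big(|y-j|+|y-(2k-j)|\big).$$
Evaluating at $0$ and $k$ gives $w+\sum_j jw_j=(C(0)+C(k))/2$, which is the claimed bound. For each $j$, Inequality~\eqref{eq:group} and the triangle inequality yield
\begin{align*}
&\sum_{s=0}^{H-1}\E\Big[|F_{s,s+2k}-(s+j)|+|F_{s,s+2k}-(s+2k-j)|\Big]\\
&\qquad\ge\sum_{u=k}^{H-1}\E\Big[|F_{u,u+j}-(u+j)|+|F_{u,u+j}-u|\Big]\ge(H-k)j.
\end{align*}
Thus the average over $s$ of the ratios $\E\,C(F_{s,s+2k}-s)$ is at least $w+(1-k/H)\sum_j jw_j-\varepsilon_k$. Let $H\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Sum-of-Squares}\label{sec:trees}
In this section $p=2$ and $T$ is any tree. Call a path $P$ (possibly a single point) a \emph{spine} if every component of $T\setminus P$ has mass at most $1/3$. The \textsc{Middle-Third} mechanism is the balanced mechanism whose lottery is the middle third of the projections of the agents onto a spine; it is given as Mechanism~\ref{mech:tree}.

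\begin{algorithm}[ht]
\caption{\textsc{Middle-Third}}\label{mech:tree}
Find a spine $P$ and project every agent onto $P$\;
Discard the leftmost mass $1/3$ and the rightmost mass $1/3$ of the projections\;
$Y:=$ a random point from the remaining mass, and $m:=\E Y$\;
\Return $Y$ or $m$, each with probability $1/2$\;
\end{algorithm}

The fraction $1/3$ is forced for mechanisms of this form. If the agents are spread evenly over the leaves of a three-leaf star, then every path misses a component of mass at least $1/3$. On the other hand, if we discard $\alpha\in(1/3,1/2)$ on each side, then two points of masses $\alpha$ and $1-\alpha$ give ratio $1/(1-\alpha)>3/2$.

\begin{lemma}\label{lem:spine}
A spine always exists, and \textsc{Middle-Third} is strategyproof however the spine is chosen.
\end{lemma}

\begin{proof}
Regard the positions of the agents as vertices. Let $v$ be a median vertex, so that every component of $T\setminus\{v\}$ has mass at most $1/2$. Walk from $v$ into each of the two heaviest components, skipping any that contains no agent. At each later vertex continue into the heaviest component ahead, until no agent lies ahead. Let $P$ be the union of $v$ and these walks. A component of $T\setminus P$ attached at $v$ is empty of agents or at most third heaviest, so it has mass at most $1/3$. One attached elsewhere has mass at most $1/4$. So $P$ is a spine.

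Now let $P$ be any spine, and let $\varphi(q)=\min\{1,(3q-1)_+\}$. Consider a point $z$ that is not a vertex, a position, or an endpoint of $P$. If $z\in P$, then each agent is on the same side of $z$ as her projection, so $\Pr[Y\in B]=\varphi(\mu(B))$ for both sides $B$. If $z\notin P$, then one side has mass at most $1/3$ and never contains $Y$, while the other has mass at least $2/3$ and always does. The same identity holds, and Lemma~\ref{lem:sp} applies.
\end{proof}

We bound the ratio in two steps:
\begin{itemize}
\item We eliminate the tree by letting each retained agent take the worst possible distance from the path (Lemma~\ref{lem:reduce}).
\item We prove the resulting inequality by reducing it to lotteries on three points (Lemma~\ref{lem:three}).
\end{itemize}
For a finitely supported real random variable $Y$ with mean $m$, and real numbers $u,v,t$, define
\begin{align*}
q(y)&=3(y-t)^2-\E(y-Y)^2-(y-m)^2,\\
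Z(y)&=\big(\E|y-Y|+|y-m|-3|y-t|\big)_+,\\
\Phi(Y,u,v,t)&=q(u)+q(v)+\E\,q(Y)-\E\,Z(Y)^2.
\end{align*}

\begin{lemma}\label{lem:reduce}
Let $Y$ and $m$ be as in Mechanism~\ref{mech:tree}. For every $o\in T$ there are real numbers $u\le t\le v$ such that $Y\in[u,v]$ and
$$3\big(3\,\cost(o)-\E\,\cost(Y)-\cost(m)\big)\ge\Phi(Y,u,v,t).$$
\end{lemma}

\begin{proof}
Let $Q=[\ell,r]$ be the smallest subpath of $P$ that supports $Y$. Every component of $T\setminus Q$ is either a component of $T\setminus P$ or contains only mass that was discarded at one end. Hence it has mass at most $1/3$. We can split the agents into three groups of mass $1/3$, such that the projection onto $Q$ is $\ell$ for the \emph{left} group, is $r$ for the \emph{right} group, and is distributed as $Y$ for the \emph{middle} group.

If $o\notin Q$, let $B$ be the component of $T\setminus Q$ that contains $o$, and let $s$ be the distance from $o$ to $Q$. If $B$ is attached at an endpoint of $Q$, we assume by symmetry that this is $\ell$. Since $\mu(B)\le1/3$, we can then choose the groups so that all agents in $B$ belong to the left group.

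For a left agent at $x$ let $u_x=\ell-\delta(x,\ell)$, and for a right agent let $v_x=r+\delta(x,r)$. Let $u\le\ell$ and $v\ge r$ be the averages of these numbers over the two groups. For a middle agent, let $y$ be her projection onto $Q$ and $h$ her distance from $Q$. In the three groups, respectively, the distance to a point $z\in Q$ equals
\begin{equation}\label{eq:dist}
|u_x-z|,\qquad|v_x-z|,\qquad|y-z|+h.
\end{equation}
The left-hand side of the lemma is the sum of the three group averages of
$$\psi(x)=3\,\delta(x,o)^2-\E\,\delta(x,Y)^2-\delta(x,m)^2.$$

\paragraph{Case 1: $o\in Q$, or $B$ is attached at $\ell$.}
Let $t=o$ or $t=\ell-s$, respectively. Then $\delta(x,o)$ is at least the corresponding expression in \eqref{eq:dist} with $z=t$. Indeed, equality holds, except for left agents when $o\notin Q$, and for them the bound is the triangle inequality $\delta(x,o)\ge|\delta(x,\ell)-s|$.

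Hence $\psi(x)\ge q(u_x)$ in the left group and $\psi(x)\ge q(v_x)$ in the right group. As $q$ is a quadratic with leading coefficient $1$, it is convex, and these two groups contribute at least $q(u)+q(v)$. For a middle agent,
\begin{align*}
\psi(x)&\ge3(|y-t|+h)^2-\E(|y-Y|+h)^2-(|y-m|+h)^2\\
&\ge q(y)+h^2-2hZ(y)\ \ge\ q(y)-Z(y)^2.
\end{align*}
The total is therefore at least $\Phi(Y,u,v,t)$. If $t<u$, we replace $t$ by $u$. On $[u,v]$ this can only decrease $q$ and increase $Z$, so it can only decrease $\Phi$.

\paragraph{Case 2: $B$ is attached at a point $t\in(\ell,r)$.}
The agents in $B$ form some fraction $\pi$ of the middle group, and they all have $y=t$. An agent outside $B$ has $\delta(x,o)=\delta(x,t)+s$. So she satisfies the bound of Case~1 for the location $t$, with the extra term $3s^2+6s\,\delta(x,t)$. An agent in $B$ has $\delta(x,o)\ge|h-s|$, and thus
$$\psi(x)\ge q(t)+h^2-2h\big(Z(t)+3s\big)+3s^2\ge q(t)-Z(t)^2-6sZ(t)-6s^2.$$
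The averages of $\delta(x,t)$ over the left and right groups sum to $v-u$. Hence the total is at least
$$\Phi(Y,u,v,t)+9s^2(1-\pi)+6s\big(v-u-\pi Z(t)\big).$$
Since $\Pr[Y=t]\ge\pi$, we have $Z(t)\le2\,\E|Y-t|\le2(1-\pi)(v-u)$. So $\pi Z(t)\le(v-u)/2$, and both extra terms are nonnegative.
\end{proof}

\begin{lemma}\label{lem:three}
If $Y\in[u,v]$ and $t\in[u,v]$, then $\Phi(Y,u,v,t)\ge0$.
\end{lemma}

\begin{proof}
Translate so that $t=0$, and write $u=-a$ and $v=b$. Expanding $q$ gives
\begin{align}
\Phi&=a^2+b^2+4m(b-a)+m^2-\E\big[2Y^2+Z(Y)^2\big]\label{eq:phi1}\\
&=(b-a+m)^2+2\,\E\big[(b-Y)(Y+a)\big]-\E\,Z(Y)^2.\label{eq:phi2}
\end{align}
Let $\widehat Y$ be the rounding of $Y$ to $\{-a,0,b\}$, and define $\widehat Z$ from $\widehat Y$ as $Z$ is defined from $Y$. By \eqref{eq:round}, $Z\le\widehat Z$ pointwise. Moreover, $\widehat Z$ is nonnegative and convex on each of $[-a,0]$ and $[0,b]$, because $|y|$ is linear there. Applying \eqref{eq:round} again,
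$$\E\big[2Y^2+Z(Y)^2\big]\le\E\big[2Y^2+\widehat Z(Y)^2\big]\le\E\big[2\widehat Y^2+\widehat Z(\widehat Y)^2\big].$$
By \eqref{eq:phi1}, we may thus assume that $Y$ takes the values $-a,0,b$, with probabilities $\sigma,\pi,\rho$ that sum to $1$.

By reflection we may assume $m\ge0$. If $b=0$, then $Y=0$ and $\Phi=a^2$. Otherwise, scale so that $b=1$. Then $m=\rho-\sigma a$, and
$$Z(-a)=(2m-a)_+,\qquad Z(0)=2\rho,\qquad Z(1)=0.$$
Let $\Lambda=1-a+m$ and $\gamma=2\rho^2-a$. Since $m\le1$, we have $Z(-a)^2\le\Lambda^2$, and \eqref{eq:phi2} gives
$$\Phi\ge\Lambda^2+2\pi a-4\pi\rho^2-\sigma\Lambda^2=(\pi+\rho)\Lambda^2-2\pi\gamma.$$
If $\gamma\le0$ we are done. If $\gamma>0$, then using $\sigma\le1-\rho$ we obtain
$$\Lambda\ge1+\rho-a(2-\rho)=(1-\rho)(1+2\rho-2\rho^2)+\gamma(2-\rho)\ge(1-\rho)+\gamma.$$
Hence $(\pi+\rho)\Lambda^2\ge2\gamma(1-\rho)(\pi+\rho)=2\gamma(\pi+\rho\sigma)\ge2\pi\gamma$.
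\end{proof}

Our main result now follows.

\begin{theorem}\label{thm:tree}
For Sum-of-Squares, \textsc{Middle-Third} is strategyproof and has ratio at most $3/2$ on every tree. This is best possible on every tree and for every even $n$.
\end{theorem}

\begin{proof}
Let $o$ be optimal. By Lemmas~\ref{lem:reduce} and~\ref{lem:three}, the expected cost $\frac12\E\,\cost(Y)+\frac12\cost(m)$ is at most $\frac32\cost(o)$. The remaining claims are Lemmas~\ref{lem:spine} and~\ref{lem:lower}.
\end{proof}

\section{\texorpdfstring{$L_p$}{Lp} cost}
We now let $T$ be the real line and vary the exponent. We obtain a tight bound for $p\le2$, and an upper bound that stays away from $2$ for all $p$.

\subsection{Exponents up to two}\label{sec:small}
Let $1<p\le2$. The \textsc{Balanced-Truncation} mechanism (Mechanism~\ref{mech:line}) discards more agents as $p$ decreases, and keeps only the median ones as $p\to1$. It is strategyproof by Lemma~\ref{lem:sp}, with $\varphi(q)=\min\{1,(q-\alpha)_+/(1-2\alpha)\}$.

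\begin{algorithm}[ht]
\caption{\textsc{Balanced-Truncation}}\label{mech:line}
$\alpha:=9/(2^{p+3}+2)$\;
Discard the leftmost mass $\alpha$ and the rightmost mass $\alpha$ of the agents\;
$Y:=$ a random position from the remaining mass, and $m:=\E Y$\;
\Return $Y$ or $m$, each with probability $1/2$\;
\end{algorithm}

Throughout this subsection we use the constants
$$\eta=p-1,\qquad K=2^{\eta},\qquad\tau=\frac12-\frac{\eta}{12},\qquad\kappa=2^p-1-p.$$
The plan is to bound a weighted sum of the costs of $Y$ and $m$ (Lemma~\ref{lem:weighted}). For this we compare $p$-th powers to first and second powers (Lemma~\ref{lem:power}), and handle the first powers by rounding (Lemma~\ref{lem:first}). We start with some numerical facts.

\begin{lemma}\label{lem:constants}
For $0<\eta\le1$:
$$\text{(a) }1-\eta^2\le\frac{9}{8K},\qquad
\text{(b) }\frac{p\eta}{2(K-1)}\ge\frac{5+2\eta}{7},\qquad
\text{(c) }\kappa\ge\frac{3\eta}{8}+\frac{\eta^2}{2},\qquad
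\text{(d) }K^{1/p}\ge\frac{1-\tau}{\tau}.$$
\end{lemma}

\begin{proof}
(a) We may assume $\eta<1$. Since $\eta^4/2\ge\eta^2/10-1/200$,
$$\ln\big(K(1-\eta^2)\big)\le0.7\eta-\eta^2-\eta^4/2\le0.7\eta-1.1\eta^2+0.005\le0.117<\ln(9/8).$$
(b) The function $(2^\eta-1)/\eta$ is convex and goes from $\ln2<0.7$ to $1$, so it is at most $(7+3\eta)/10$. The left-hand side is therefore at least $5(1+\eta)/(7+3\eta)$. Finally, $35(1+\eta)-(5+2\eta)(7+3\eta)=6\eta(1-\eta)\ge0$.

\noindent(c) The exponential series gives $\kappa\ge0.386\eta+0.48\eta^2+0.11\eta^3$, and $0.011-0.02\eta+0.11\eta^2>0$.

\noindent(d) By convexity in $\eta$, we have $\ln\frac{1-\tau}{\tau}=\ln\frac{6+\eta}{6-\eta}\le\eta\ln\frac75\le\frac\eta2\ln2\le\frac\eta p\ln2$.
\end{proof}

\begin{lemma}\label{lem:power}
For $d\ge0$ we have $d^p\le(1-\eta)d+\eta d^2$. If $d=|y-t|$ with $y,t\in[-1,1]$, then also
$$d^p\ge(1-\eta)d+\eta d^2-(\eta-\kappa)t^2-\frac{\eta(1-\eta)}{2}(1-y^2).$$
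\end{lemma}

\begin{proof}
The first claim is the weighted AM--GM inequality. For the second, Taylor's formula at $1$ gives
$$d^p=(1-\eta)d+\eta d^2-R(d)(d-1)^2,\qquad R(d)=\eta-p\eta\int_0^1(1-s)\big(1+s(d-1)\big)^{\eta-1}ds.$$
The function $R$ is nondecreasing, with $R(1)=\eta(1-\eta)/2\ge0$ and $R(2)=\eta-\kappa$. If $1\le d\le2$, then $d-1\le|t|$, so $R(d)(d-1)^2\le R(2)t^2$.

If $d\le1$, we claim that $y^2-t^2\le d(2-d)$. This is clear when $|y|\le|t|$. Otherwise $e=|y|-|t|$ lies in $[0,d]$, and $y^2-t^2=e(2|y|-e)\le e(2-e)\le d(2-d)$. Thus $(d-1)^2\le t^2+1-y^2$, and $R(d)(d-1)^2\le R(2)t^2+R(1)(1-y^2)$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $Y,Y'\in[-1,1]$ be independent and identically distributed with mean $m$, and let $t\in[-1,1]$. With $g=1-\E Y^2$ and $\Gamma=\max\{m^2-t^2,(m-t)^2\}$,
$$\E|Y-t|-\tau\,\E|Y-m|-(1-\tau)\,\E|Y-Y'|+(1-\tau)g\ \ge\ m^2-tm-\Gamma/8.$$
\end{lemma}

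\begin{proof}
By reflection, assume $t\le m$. If $t=1$, then $Y=1$ and both sides vanish, so let $t<1$. By \eqref{eq:round}, rounding $Y$ and $Y'$ independently to $\{-1,t,1\}$ preserves $m$ and does not increase the left-hand side. So assume that $Y\in\{-1,t,1\}$, and let $\pi=\Pr[Y=t]$ and $w=(1-m)/(1-t)$. Then $g=\pi(1-t^2)$, and the identity $|y-z|=1-yz-(1+\min\{y,z\})(1-\max\{y,z\})$ gives
$$\E|Y-t|=1-tm-g,\qquad\E|Y-m|=1-m^2-wg,\qquad\E|Y-Y'|=1-m^2-\pi g.$$
So the left-hand side minus $m^2-tm$ equals
$$(1-t^2)\big((1-\tau)\pi^2-\tau(1-w)\pi\big)\ge-\frac{\tau^2}{4(1-\tau)}(1-t^2)(1-w)^2\ge-\frac18(m-t)^2\,\frac{1+t}{1-t},$$
where we used $\tau\le1/2$. If $t\le0$, this is at least $-(m-t)^2/8$. If $t>0$, then $(m-t)(1+t)\le(m+t)(1-t)$, so it is at least $-(m^2-t^2)/8$.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $Y$ and $m$ be as in Mechanism~\ref{mech:line}. For every $o\in\mathbb R$,
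$$\frac{1-\tau}{K}\,\E\,\cost(Y)+\tau\,\cost(m)\le\cost(o).$$
\end{lemma}

\begin{proof}
We must show that $\E\,\psi(X)\ge0$ for $t=o$, where
$$\psi(x)=|x-t|^p-\frac{1-\tau}{K}\,\E|x-Y|^p-\tau|x-m|^p.$$
Let $u$ and $v$ minimize $\psi$ among the positions discarded on the left and on the right, respectively. Then $Y\in[u,v]$ and $\E\,\psi(X)\ge\alpha\psi(u)+\alpha\psi(v)+(1-2\alpha)\E\,\psi(Y)$. Moving $t$ to the nearest point of $[u,v]$ does not increase this lower bound, and makes it zero if $u=v$. Otherwise, translate and scale so that $u=-1$ and $v=1$. Since $2\alpha/(1-2\alpha)=9/(8(K-1))$, it suffices to show for $t\in[-1,1]$ that
$$\Psi:=\frac{9}{8(K-1)}\cdot\frac{\psi(-1)+\psi(1)}{2}+\E\,\psi(Y)\ge0.$$
Let $Y'$, $g$ and $\Gamma$ be as in Lemma~\ref{lem:first}, and let $\zeta=(1-\eta)/8$.

\paragraph{The discarded agents.}
For $|y|\le1$, let $S(y)=\frac12\big((1+y)^p+(1-y)^p\big)=\sum_{j\ge0}\binom{p}{2j}y^{2j}$. The coefficients are nonnegative and sum to $K$, so $1+\frac{p\eta}{2}y^2\le S(y)\le1+(K-1)y^2$. Therefore
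\begin{align}
\frac{\psi(-1)+\psi(1)}{2}&=S(t)-\frac{1-\tau}{K}\,\E\,S(Y)-\tau S(m)\nonumber\\
&\ge\frac{p\eta}{2}t^2+(K-1)\Big(\frac{1-\tau}{K}g-\tau m^2\Big).\label{eq:tails}
\end{align}

\paragraph{The retained agents.}
Apply the lower bound of Lemma~\ref{lem:power} to $|Y-t|$, and its upper bound to $|Y-m|$ and to $|Y-Y'|/2$. The last of these gives $\E|Y-Y'|^p/K\le(1-\eta)\E|Y-Y'|+\eta\Var(Y)$. The squared distances contribute $\eta\big(\E(Y-t)^2-\Var(Y)\big)=\eta(m-t)^2$, and Lemma~\ref{lem:first} bounds the first powers. We get
\begin{align}
\E\,\psi(Y)&\ge\eta(m-t)^2+(1-\eta)\big(m^2-tm-(1-\tau)g\big)-\zeta\Gamma-(\eta-\kappa)t^2-\frac{\eta(1-\eta)}{2}g\nonumber\\
&\ge m^2-ptm+\kappa t^2-\zeta\Gamma-(1-\tau)(1-\eta^2)g,\label{eq:middle}
\end{align}
where the second step uses $1/2\le1-\tau$ and $g\ge0$.

\paragraph{Combining the bounds.}
Substitute \eqref{eq:tails} and \eqref{eq:middle} into $\Psi$. The coefficient of $g$ is nonnegative by Lemma~\ref{lem:constants}(a). By parts (b) and (c),
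$$\Psi\ge(A+\zeta)m^2-ptm+(C-\zeta)t^2-\zeta\Gamma,\qquad A=\frac{10+7\eta}{32},\quad C=\frac{13+8\eta+7\eta^2}{14}.$$
If $\Gamma=m^2-t^2$, this bound is $Am^2-ptm+Ct^2$. It is nonnegative because $A>0$ and
$$112\,(4AC-p^2)=18-53\eta+14\eta^2+49\eta^3=\frac{(2\eta-1)^2(49\eta+63)+9(1-\eta)}{4}\ge0.$$
If $\Gamma=(m-t)^2$, the bound is $Am^2-(p-2\zeta)tm+(C-2\zeta)t^2$. It is nonnegative because
$$4A(C-2\zeta)-(p-2\zeta)^2=(4AC-p^2)+4\zeta(p-\zeta-2A)$$
and $p-\zeta-2A=(4+11\eta)/16>0$.
\end{proof}

\begin{theorem}\label{thm:line}
For $1<p\le2$, \textsc{Balanced-Truncation} has ratio at most $(1+2^{1-1/p})/2$ for the $L_p$ cost, and at most $(1+2^{p-1})/2$ for Sum-of-Powers. Both bounds are best possible among strategyproof mechanisms for every even $n$.
\end{theorem}

\begin{proof}
Scale so that an optimal location has $\cost(o)=1$, and let $a=\E\,\cost(Y)/K$ and $b=\cost(m)\ge1$. Lemma~\ref{lem:weighted} gives $0\le b-1\le\frac{1-\tau}{\tau}(1-a)$. Let $s=1/p$ for the $L_p$ cost, and $s=1$ for Sum-of-Powers. In both cases, $b-1\le K^s(1-a)$ by Lemma~\ref{lem:constants}(d). Since $z\mapsto z^s$ is concave,
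$$\E\big[\cost(Y)^s\big]+\cost(m)^s\le K^sa^s+b^s\le K^s+1+s\big(K^s(a-1)+b-1\big)\le K^s+1.$$
Dividing by $2$ gives the upper bounds, and Lemma~\ref{lem:lower} matches them.
\end{proof}

\subsection{Larger exponents}\label{sec:large}
For large $p$ a small fraction of distant agents can dominate the cost. We therefore truncate much less, and keep only the two extremes of what remains; see Mechanism~\ref{mech:large}. Let $G=(1+\sqrt5)/2$, so that $G^2=G+1$. The mechanism is balanced, with $Y$ uniform on $\{\ell,r\}$. It is strategyproof by Lemma~\ref{lem:sp}, with $\varphi(q)=\frac12\mathbf 1[q\ge\alpha]+\frac12\mathbf 1[q>1-\alpha]$.

\begin{algorithm}[ht]
\caption{\textsc{Truncated-Left-Right-Middle}}\label{mech:large}
$\alpha:=G^{-p}$\;
$\ell:=$ the $\lceil\alpha n\rceil$-th leftmost position, and $r:=$ the $\lceil\alpha n\rceil$-th rightmost position\;
\Return $\ell$, $r$ or $(\ell+r)/2$, with probabilities $1/4$, $1/4$ and $1/2$\;
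\end{algorithm}

\begin{theorem}
For the $L_p$ cost with $3\le p<\infty$, the ratio of \textsc{Truncated-Left-Right-Middle} is at most $1+G/2=(5+\sqrt5)/4<1.81$.
\end{theorem}

\begin{proof}
Since $\alpha<1/2$, we have $\ell\le r$. Translate, scale and reflect so that $0$ is optimal, $\|X\|_p=1$, and $r\ge|\ell|$. The $L_p$ cost of $y$ is $\|X-y\|_p$. At least mass $\alpha$ lies at or to the right of $r$, so $\alpha r^p\le1$, that is, $r\le G$.

\paragraph{Case 1: $\ell\le0$.}
As $\|X-y\|_p\le1+|y|$, the expected $L_p$ cost is at most $1+(|\ell|+r)/4+(r-|\ell|)/4=1+r/2\le1+G/2$.

\paragraph{Case 2: $\ell>0$.}
Let $y\ge0$. The difference $|X-y|-|X|$ is always at most $y$, and it is at most $(y-2\ell)_+$ when $X\ge\ell$. Since $\Pr[X<\ell]<\alpha$, Minkowski's inequality gives
$$\|X-y\|_p\le1+F(\ell,y),\qquad F(\ell,y)=\big(\alpha y^p+(1-\alpha)(y-2\ell)_+^p\big)^{1/p}.$$
So the expected $L_p$ cost is at most $1+H(\ell)$, where
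$$H(z)=\tfrac14F(z,z)+\tfrac12F\big(z,\tfrac{z+r}{2}\big)+\tfrac14F(z,r).$$
The function $F$ is a weighted $L_p$ norm of two nonnegative convex functions, so $H$ is convex on $[0,r]$. Also, $H(0)=r/2$, and $H(z)=(z+r)/(2G)$ for $z\in[r/2,r]$. If $\ell\le r/2$, then $H(\ell)\le\max\{r/2,3r/(4G)\}\le G/2$.

If $\ell>r/2$, it suffices to show that $\ell+r\le G^2=G+1$. This is immediate when $\ell\le1$. When $\ell>1$, the bound $(1-2\alpha)\ell^p+\alpha r^p\le\E|X|^p=1$ gives $r^p\le2$, and hence $\ell+r\le2\cdot2^{1/3}<G+1$.
\end{proof}

For $p\le3$ the median has ratio $2^{1-1/p}<1.6$ \citep{FSY17}. So a ratio below $1.81$ is achievable on the line for every $p$.

\section{Open problems}
We determined the best ratio of randomized strategyproof mechanisms for Sum-of-Squares on trees, and for all exponents $p\le2$ on the line. The main remaining question on the line is the exact ratio for $2<p<\infty$, and in particular for which exponents the bound of Lemma~\ref{lem:lower} stays tight. On trees, Theorem~\ref{thm:tree} and Jensen's inequality give a ratio of $\sqrt{3/2}\approx1.225$ for the expected $L_2$ cost, slightly above the lower bound of $(1+\sqrt2)/2\approx1.207$. More generally, one may ask for which exponents trees are strictly harder than the line. Networks with cycles are also left open.

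\end{document}
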